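\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\cc{\mathbb C}
\def\A{\mathcal A}\def\C{\mathcal C}\def\D{\mathcal D}\def\F{\mathcal F}
\def\K{\mathcal K}\def\M{\mathcal M}\def\N{\mathcal N}\def\OO{\mathcal O}
\def\PP{\mathcal P}\def\W{\mathcal W}\def\Z{\mathcal Z}\def\NN{\mathfrak N}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\co}{co}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Unitarily invariant norms on arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every unitarily invariant norm on a $C^*$-algebra is a supremum of integrals of Ky Fan semi-norms. Fang, Hadwin, Nordgren and Shen obtained a representation of this kind for tracial gauge norms on finite von Neumann algebras with the weak Dixmier property. Here the algebra is arbitrary and the norm need not be tracial. The compact set over which we integrate is the smallest possible one. We also extend to all $C^*$-algebras von Neumann's one-to-one correspondence between unitarily invariant norms and gauge functions of $s$-numbers. For finite von Neumann algebras we determine which norms can be represented with center-valued weights, and we show that scalar weights suffice for all tracial gauge norms only if the weak Dixmier property holds.
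\end{abstract}

{\bf Keywords:} $C^*$-algebras, unitarily invariant norms, Ky Fan norms, factor states, the weak Dixmier property.

\bigskip
\centerline{\Large\bf Contents}
\medskip
\noindent 1. Introduction\\
2. Preliminaries\\
3. Ky Fan semi-norms on $C^*$-algebras\\
4. Proof of Theorem B\\
5. Proof of Theorem A\\
6. Proof of Theorem C\\
7. Proof of Theorem D\\
8. Proof of Theorem E and Theorem F\\
References

\section{Introduction}

Two classical theorems govern the unitarily invariant norms of matrices. Von Neumann~\cite{vN} identified these norms with the symmetric gauge functions of $s$-numbers. Ky Fan~\cite{Fan} showed that one matrix dominates another in all of them as soon as it does so in the norms $s_1+\cdots+s_k$. Both theorems have counterparts for compact operators~\cite{GK}, and there is an extensive theory of norms defined by the $s$-numbers of a fixed semi-finite trace (see~\cite{FK,KS}).

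If $\Tr$ is a faithful normal semi-finite trace on a von Neumann algebra, the $s$-numbers and the Ky Fan $t$-th norm ($t>0$) of an operator $T$ are
\[
\mu_s(T)=\inf\{\lambda\ge0:\Tr(\chi_{(\lambda,\infty)}(|T|))\le s\},\qquad
\nm{T}_{(t)}=\frac1t\int_0^t\mu_s(T)\,ds .
\]
Throughout, $(\M,\tau)$ denotes a von Neumann algebra with a faithful normal tracial state. A norm on $\M$ is a \emph{tracial gauge norm} if its value at $T$ depends only on the function $s\mapsto\mu_s(T)$. Fang, Hadwin, Nordgren and Shen~\cite{FHNS} introduced the \emph{weak Dixmier property}. They showed that it holds exactly when $\M$ is diffuse, or finite dimensional with all minimal projections of equal trace. Their main theorem says that, under this property, every tracial gauge norm is the supremum of a family of norms
\begin{equation}\label{E:scalar}
T\mapsto\sum_{k=1}^n c_k\nm{T}_{(k/n)},\qquad n\ge1,\ c_k\ge0 .
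\end{equation}
Fang and Hadwin~\cite{FH} proved the analogue for semi-finite factors. Fan and Hadwin~\cite{FanH} used direct integrals to extend von Neumann's correspondence to finite von Neumann algebras on separable Hilbert spaces. For general $C^*$-algebras, the closest result that we know is the majorization theorem of Ng, Robert and Skoufranis~\cite{NRS}, which compares two operators by means of all lower semicontinuous traces. The purpose of this paper is to represent and classify the norms themselves, with no hypothesis on the algebra.

We first fix the terminology. Let $\A\ne0$ be a $C^*$-algebra and $\A_1$ its closed unit ball. Let $\tilde\A$ be $\A$ if $\A$ is unital, and the unitization of $\A$ otherwise. A \emph{unitarily invariant semi-norm} is a norm lower semicontinuous semi-norm $\alpha:\A\to[0,\infty]$ such that $\alpha(UTV)=\alpha(T)$ for all unitaries $U,V\in\tilde\A$. The value $\infty$ is allowed in order to include, for instance, the Schatten norms. For finite-valued $\alpha$ the semicontinuity is automatic (section 2.1). The unitarily invariant semi-norms with $\alpha\le\|\cdot\|$ form a convex set $\NN(\A)$, which is compact in the topology of pointwise convergence.

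Let $\pi$ be a nondegenerate representation such that $\pi(\A)''$ is a semi-finite factor, and let $t$ be the trace of a nonzero finite projection in this factor. We call
\[
\kappa_{\pi,t}(T)=\nm{\pi(T)}_{(t)}
\]
a \emph{Ky Fan semi-norm} of $\A$. Let $\K(\A)$ be the set of Ky Fan semi-norms and $\Omega(\A)$ its closure in $\NN(\A)$. Every point of $\Omega(\A)$ is given by a lower semicontinuous trace through an explicit formula (Proposition~\ref{P:closure}). Our main result is the following representation theorem.

\bigskip\noindent{\bf Theorem A.} \emph{Let $\A$ be a $C^*$-algebra. A function $\alpha:\A\to[0,\infty]$ is a unitarily invariant semi-norm if and only if there is a nonempty set $\F'$ of finite positive Radon measures on $\Omega(\A)$ such that
\[
\alpha(T)=\sup_{\nu\in\F'}\int_{\Omega(\A)}\kappa(T)\,d\nu(\kappa),\qquad T\in\A .
\]
If $\alpha\in\NN(\A)$, the measures can be chosen of mass at most $1$. If $\A$ is separable, they can be chosen concentrated on $\K(\A)$.}
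\bigskip

The proof rests on a dominance theorem for sums. For $Y\in\A_+$ put $\OO(Y)=\co\{V^*YV:V\in\A_1\}$.

\bigskip\noindent{\bf Theorem B.} \emph{For $T,T_1,\dots,T_m$ in a $C^*$-algebra $\A$, the following conditions are equivalent:
\begin{enumerate}
\item $\kappa(T)\le\sum_i\kappa(T_i)$ for all $\kappa\in\K(\A)$;
\item for every $\epsilon>0$ there are $W_i\in\OO(|T_i|)$ with $|T|\le\sum_iW_i+\epsilon$;
\item $\alpha(T)\le\sum_i\alpha(T_i)$ for all unitarily invariant semi-norms $\alpha$.
\end{enumerate}}

For $m=1$, and with all lower semicontinuous traces in place of factor representations, this is essentially contained in~\cite{NRS}. Theorem A needs all $m$. We reduce the problem to factor states by an extreme point argument modeled on de Branges' proof of the Stone--Weierstrass theorem~\cite{dB}. The functionals $\phi^\natural$ used there are variants of the Ky Fan functionals of Alberti and Uhlmann~\cite{AU}, who studied their additivity along spectral resolutions in von Neumann algebras.

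The set $\F'$ in Theorem A is not unique. To obtain a classification, let $\widehat T$ be the function $\kappa\mapsto\kappa(T)$ on $\K(\A)$. Let $\C(\A)$ be the cone of finite sums of such functions, ordered pointwise. A \emph{gauge} is an increasing, subadditive, positively homogeneous map $\Phi:\C(\A)\to[0,\infty]$ with $\Phi(0)=0$. It is \emph{normal} if $\Phi(g_\lambda)\to\Phi(g)$ whenever a net $(g_\lambda)$ in $\C(\A)$ increases pointwise on $\K(\A)$ to $g\in\C(\A)$.

\bigskip\noindent{\bf Theorem C.} \emph{For every $C^*$-algebra $\A$, the formulas
\[
\alpha(T)=\Phi(\widehat T),\qquad \Phi(g)=\sup\{\alpha(T):\widehat T\le g\}
\]
define mutually inverse bijections between the normal gauges $\Phi$ on $\C(\A)$ and the unitarily invariant semi-norms $\alpha$ on $\A$. If $\A$ is a von Neumann algebra, every finite-valued gauge is normal.}
\bigskip

The cone $\C(M_n(\cc))$ is the cone of vectors $s_1\ge\cdots\ge s_n\ge0$, ordered by weak majorization. So for matrices Theorem C is von Neumann's theorem. For general $C^*$-algebras normality cannot be omitted (Example~\ref{E:normal}).

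The next theorem shows that Theorem A is optimal, even if one is allowed to integrate semi-norms of any other kind.

\bigskip\noindent{\bf Theorem D.} \emph{For a closed set $\Sigma\subseteq\NN(\A)$, the following conditions are equivalent:
\begin{enumerate}
\item every $\alpha\in\NN(\A)$ is a supremum of semi-norms $\int_\Sigma\beta\,d\nu(\beta)$, with $\nu$ a positive Radon measure of mass at most $1$;
\item $\Sigma\supseteq\Omega(\A)$.
\end{enumerate}
Moreover, every Ky Fan semi-norm is an extreme point of $\NN(\A)$.}
\bigskip

In particular, the Ky Fan $t$-th norm of a type ${\rm II}_1$ factor is extreme for every $t\in(0,1]$. Theorem K of~\cite{FHNS} gives this for rational $t$.

Finally we return to $(\M,\tau)$. Let $\Z$ be the center of $\M$ and $\ctr$ the center-valued trace. For $0<t\le1$ and $C=(C_1,\dots,C_n)\in(\Z_+)^n$ put
\[
\mathbf k_t(T)=\min_{0\le\lambda\le\|T\|}\Big(\lambda+\frac1t\ctr((|T|-\lambda)_+)\Big),\qquad
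\nm{T}_C=\sum_{k=1}^n\tau(C_k\,\mathbf k_{k/n}(T)),
\]
where the minimum is taken pointwise on the spectrum of $\Z$. For a factor, the $\nm{\cdot}_C$ are exactly the norms~\eqref{E:scalar}.

\bigskip\noindent{\bf Theorem E.} \emph{For a finite-valued unitarily invariant semi-norm $\alpha$ on $(\M,\tau)$, the following conditions are equivalent:
\begin{enumerate}
\item $\alpha$ is the supremum of a family of semi-norms $\nm{\cdot}_C$;
\item $\{T:\alpha(T)\le1\}$ is ultraweakly closed;
\item $\alpha(Z_nT)\to\alpha(T)$ whenever $T\in\M$ and $Z_n\uparrow1$ are central projections.
\end{enumerate}}

Our last result is the converse of the main theorem of~\cite{FHNS}. It explains why the Ky Fan norms of a single trace must be given up. For one algebra of dimension two, the failure can be seen from an example in~\cite[section 8]{FHNS}.

\bigskip\noindent{\bf Theorem F.} \emph{The following conditions are equivalent:
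\begin{enumerate}
\item $(\M,\tau)$ has the weak Dixmier property;
\item every tracial gauge norm on $\M$ is a supremum of norms~\eqref{E:scalar};
\item if $\nm{S}_{(t)}\le\nm{T}_{(t)}$ for $0<t\le1$, then $\alpha(S)\le\alpha(T)$ for every tracial gauge norm $\alpha$.
\end{enumerate}}

We use freely the comparison theory of projections, Kaplansky's density theorem (for the strong$^*$ topology) and Dixmier's averaging theorem; see~\cite{KR,Ped}.

\section{Preliminaries}

\subsection{Unitarily invariant semi-norms}

\begin{Lemma}\label{L:basic}
Let $\alpha$ be a unitarily invariant semi-norm and $S,T\in\A$.
\begin{enumerate}
\item $\alpha(ATB)\le\alpha(T)$ for all contractions $A,B\in\tilde\A$.
\item $\alpha(T)=\alpha(|T|)$.
\item If $S=S^*\le T$ and $T\ge0$, then $\alpha(S_+)\le\alpha(T)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. For $0<r<1$, both $rA$ and $rB$ are means of unitaries~\cite{KP}. Hence $r^2\alpha(ATB)\le\alpha(T)$.

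2. The contractions $V_n=T(|T|+\frac1n)^{-1}$ satisfy $V_n|T|\to T$ and $V_n^*T\to|T|$. Apply 1 and lower semicontinuity.

3. If $S\ge0$, the contractions $D_n=S^{1/2}(T+\frac1n)^{-1/2}$ satisfy $D_nTD_n^*\to S$, so $\alpha(S)\le\alpha(T)$. In general, let $B_n=\min(1,nS_+)$. Then $0\le B_nSB_n\le B_nTB_n$ and $B_nSB_n\to S_+$.
\end{proof}

Part 1 did not use semicontinuity, and it implies that a finite-valued $\alpha$ is continuous. Indeed, let $T_n\in\A_1$ and $B=\sum_{n\ge1}4^{-n}T_n^*T_n$. By~\cite[1.4.5]{Ped}, $2^{-n}T_n\in\A_1B^{1/4}$, so $\alpha(T_n)\le2^n\alpha(B^{1/4})$. Thus $\alpha(T_n)\ge4^n$ cannot hold for all $n$, and $\alpha$ is bounded on $\A_1$.

For $\phi\in\A^*_+$ and $Y\in\A_+$ define
\[
\phi^\natural(Y)=\sup_{V\in\A_1}\phi(V^*YV)=\sup_{W\in\OO(Y)}\phi(W).
\]
Using an approximate unit we get $\phi(Y)\le\phi^\natural(Y)$. Let $\PP(\alpha)$ be the set of $\phi\in\A_+^*$ such that $\phi\le\alpha$ on $\A_+$.

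\begin{Lemma}\label{L:dual}
$\alpha(T)=\sup_{\phi\in\PP(\alpha)}\phi(|T|)=\sup_{\phi\in\PP(\alpha)}\phi^\natural(|T|)$.
\end{Lemma}
\begin{proof}
Put $p(S)=\alpha(S_+)$ for self-adjoint $S$. This function is lower semicontinuous. It is sublinear by Lemma~\ref{L:basic}, since $S+S'\le S_++S'_+$. So $p$ is the supremum of the bounded real linear functionals that it dominates. These are positive, because $p$ vanishes on $-\A_+$. This gives the first equality. The second follows from $\phi\le\phi^\natural\le\alpha$ on $\A_+$.
\end{proof}

\subsection{Reduction to factor states}

We regard $\phi\in\A_+^*$ as a normal functional on $\A^{**}$ and write $\phi_Z=\phi(Z\,\cdot)$ for a central projection $Z\in\A^{**}$. A function $h$ on $\A^*_+$ is \emph{centrally additive} if $h(\phi)=h(\phi_Z)+h(\phi_{1-Z})$ for all $\phi$ and $Z$.

\begin{Lemma}\label{L:central}
For $Y\in\A_+$, the function $\phi\mapsto\phi^\natural(Y)$ is centrally additive.
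\end{Lemma}
\begin{proof}
It is subadditive. By Kaplansky's theorem, the supremum defining it may be taken over the contractions of $\A^{**}$. If $V_1,V_2$ are such contractions, so is $V=ZV_1+(1-Z)V_2$, and $\phi(V^*YV)=\phi_Z(V_1^*YV_1)+\phi_{1-Z}(V_2^*YV_2)$.
\end{proof}

\begin{Lemma}\label{L:test}
Let $\W\subseteq\A_+$ be a nonempty bounded convex set such that $h(\phi)=\sup_{W\in\W}\phi(W)$ is centrally additive. Let $X\in\A_+$ satisfy $\phi(X)\le h(\phi)$ for all factor states $\phi$. Then this inequality holds for all $\phi\in\A_+^*$, and for every $\epsilon>0$ there is $W\in\W$ with $X\le W+\epsilon$.
\end{Lemma}
\begin{proof}
The function $F(\phi)=\phi(X)-h(\phi)$ is concave, positively homogeneous, centrally additive and weak$^*$ upper semicontinuous. Suppose that its maximum on $\{\phi\ge0:\|\phi\|\le1\}$ is positive. Then the maximizers form a nonempty compact convex set of states. Let $\phi$ be an extreme point of this set.

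If $Z$ is a central projection with $0<\lambda=\phi(Z)<1$, then
\[
F(\phi)=\lambda F(\phi_Z/\lambda)+(1-\lambda)F(\phi_{1-Z}/(1-\lambda)).
\]
So the two distinct states on the right are maximizers, contrary to the choice of $\phi$. Hence $\phi$ takes only the values $0$ and $1$ on central projections, that is, $\phi$ is a factor state. This contradicts $F(\phi)>0$. Therefore $F\le0$.

A self-adjoint functional that is bounded above on $\W-\A_+$ is positive. So, by the Hahn--Banach theorem, $X$ lies in the norm closure of $\W-\A_+$.
\end{proof}

\section{Ky Fan semi-norms on $C^*$-algebras}

\subsection{Basic properties}

Let $\Tr$ be a faithful normal semi-finite trace on a von Neumann algebra. We recall from~\cite{FK} that $\nm{\cdot}_{(t)}$ is a unitarily invariant norm dominated by $\|\cdot\|$, that $\Tr(|T|)=\int_0^\infty\mu_s(T)\,ds$, and that $\mu_s((|T|-\lambda)_+)=(\mu_s(T)-\lambda)_+$ for $\lambda\ge0$. Consequently
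\begin{gather}
|\Tr(PT)|\le t\nm{T}_{(t)}\quad\text{for every projection $P$ of trace $t$},\label{E:PT}\\
\nm{T}_{(t)}=\min_{\lambda\ge0}\Big(\lambda+\frac1t\Tr((|T|-\lambda)_+)\Big),\label{E:min}
\end{gather}
the minimum being attained at $\lambda=\mu_t(T)$.

A \emph{chain sum} is a finite sum $\sum c_jE_j$, where $c_j\ge0$ and the projections $E_j$ are totally ordered. Every positive operator with finite spectrum is a chain sum. Since $\mu_s(\sum c_jE_j)=\sum c_j\chi_{[0,\Tr E_j)}(s)$, we have
\begin{equation}\label{E:chain}
\nm{\textstyle\sum c_jE_j}_{(t)}=\sum c_j\nm{E_j}_{(t)}=\frac1t\sum c_j\min(t,\Tr E_j).
\end{equation}

If $\rho$ is an irreducible representation of $\A$, a projection of rank one shows that $\|\rho(\cdot)\|\in\K(\A)$. In particular $\sup\widehat T=\|T\|$. Functions in $\C(\A)$ extend continuously to $\Omega(\A)$, and inequalities between them persist there.

\begin{Lemma}\label{L:cut}
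If $X\in\A_+$, $g\in\C(\A)$, $\epsilon\ge0$ and $\widehat X\le g+\epsilon$, then $\widehat{(X-\epsilon)_+}\le g$.
\end{Lemma}
\begin{proof}
Given $\kappa_{\pi,t}$, let $r=\min\{t,\Tr(\chi_{(\epsilon,\infty)}(\pi(X)))\}$. We may assume $r>0$. Then $r$ is the trace of a nonzero finite projection, and
\[
t\,\kappa_{\pi,t}((X-\epsilon)_+)=r(\kappa_{\pi,r}(X)-\epsilon)\le r\,g(\kappa_{\pi,r})\le t\,g(\kappa_{\pi,t}).\qedhere
\]
\end{proof}

\begin{Proposition}\label{P:closure}
Every element of $\Omega(\A)$ has the form
\[
\kappa_\sigma(T)=\inf_{\lambda\ge0}\big(\lambda+\sigma((|T|-\lambda)_+)\big)
\]
for a lower semicontinuous trace $\sigma:\A_+\to[0,\infty]$.
\end{Proposition}
\begin{proof}
For elements of $\K(\A)$ this is~\eqref{E:min}. By~\cite[Theorem 3.7]{ERS}, the lower semicontinuous traces form a compact space in which $\sigma_i\to\sigma$ means
\[
\limsup\sigma_i((X-\epsilon)_+)\le\sigma(X)\le\liminf\sigma_i(X)\qquad(X\in\A_+,\ \epsilon>0).
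\]
So it suffices to show that then $\kappa_{\sigma_i}(T)\to\kappa_\sigma(T)$. The first inequality gives $\limsup\kappa_{\sigma_i}(T)\le\kappa_\sigma(T)$. Restricting $\lambda$ to the finitely many multiples of $\epsilon$ in $[0,\|T\|+\epsilon]$ raises each infimum by at most $\epsilon$. Hence the second inequality gives $\liminf\kappa_{\sigma_i}(T)\ge\kappa_\sigma(T)-\epsilon$.
\end{proof}

\subsection{Factor states}

\begin{Lemma}\label{L:factor}
Let $\N=\pi(\A)''$ be a factor, $\omega$ a positive normal functional on $\N$, $\phi=\omega\circ\pi$ and $Y\in\A_+$.
\begin{enumerate}
\item If $\N$ is of type ${\rm III}$, then $\phi^\natural(Y)=\|\phi\|\,\|\pi(Y)\|$.
\item If $\N$ is semi-finite and $\omega=\Tr(H\,\cdot)$, where $H=\sum c_jP_j$ is a chain sum with $0<t_j=\Tr P_j<\infty$, then $\phi^\natural(Y)=\sum c_jt_j\kappa_{\pi,t_j}(Y)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $S=\pi(Y)$. By Kaplansky's theorem, $\phi^\natural(Y)=\sup_{V\in\N_1}\omega(V^*SV)$.

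1. The support of $\omega$ is countably decomposable. So it is equivalent to a subprojection of $\chi_{(\|S\|-\epsilon,\infty)}(S)$, for every $\epsilon>0$. Take for $V$ a partial isometry implementing the equivalence.

2. We show that $\sup_V\omega(V^*SV)=\sum c_jt_j\nm{S}_{(t_j)}$ for all $S\in\N_+$. The inequality $\le$ follows from~\eqref{E:PT}. For the converse we may assume, by continuity, that $S$ has finite spectrum. Let $P_1\le\cdots\le P_n$. By exhausting the eigenprojections of $S$ in decreasing order of the eigenvalues, we find projections $Q_1\le\cdots\le Q_n$ with $\Tr Q_j=t_j$ and $\Tr(Q_jS)=t_j\nm{S}_{(t_j)}$. The successive differences of the $P_j$ and of the $Q_j$ have equal finite traces, so they are equivalent. Hence there is a partial isometry $V$ with $VP_jV^*=Q_j$ for all $j$, and this $V$ gives equality.
\end{proof}

\begin{Corollary}\label{C:factor}
Let $\phi$ be a factor state, $X\in\A_+$ and $\epsilon>0$. There are finitely many $\kappa_j\in\K(\A)$ and $b_j\ge0$ such that
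\[
\phi(X)\le\sum b_j\kappa_j(X)+\epsilon,\qquad \sum b_j\kappa_j(Y)\le\phi^\natural(Y)\quad\text{for all }Y\in\A_+.
\]
\end{Corollary}
\begin{proof}
Let $\pi$ be the GNS representation of $\phi$. In the type III case, choose an irreducible representation $\rho$ of $\pi(\A)$ with $\|\rho\pi(X)\|=\|\pi(X)\|$. Take $\kappa_1=\|\rho\pi(\cdot)\|$ and $b_1=1$. In the semi-finite case, $\phi=\Tr(H\pi(\cdot))$ with $H\ge0$ integrable. The chain sums $2^{-n}\sum_{j=1}^{4^n}\chi_{[j2^{-n},\infty)}(H)$ increase to $H$. Apply Lemma~\ref{L:factor} to one of them with $n$ large.
\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{L:basic} we may assume that all the operators are positive.

$1\Rightarrow2$. The set $\W=\sum_i\OO(T_i)$ has support function $h(\phi)=\sum_i\phi^\natural(T_i)$, which is centrally additive by Lemma~\ref{L:central}. For a factor state $\phi$ and $\epsilon>0$, Corollary~\ref{C:factor} gives
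\[
\phi(T)-\epsilon\le\sum_jb_j\kappa_j(T)\le\sum_i\sum_jb_j\kappa_j(T_i)\le h(\phi).
\]
Now apply Lemma~\ref{L:test}.

$2\Rightarrow3$. For $\phi\in\PP(\alpha)$ we get $\phi(T)\le\sum\phi^\natural(T_i)\le\sum\alpha(T_i)$. Apply Lemma~\ref{L:dual}.

$3\Rightarrow1$ is trivial.
\end{proof}

For $g\in\C(\A)$ and $\phi\in\A^*_+$ put
\[
\D(g)=\{X\in\A_+:\widehat X\le g\},\qquad L_\phi(g)=\sup_{X\in\D(g)}\phi(X).
\]
The set $\D(g)$ is bounded and convex.

\begin{Proposition}\label{P:L}
Let $\phi\in\A_+^*$.
\begin{enumerate}
\item If $Y_i\in\A_+$, then $L_\phi(\sum\widehat Y_i)=\sum\phi^\natural(Y_i)$. Hence $L_\phi$ is additive and positively homogeneous.
\item If $g\le g'+c$ with $c\ge0$, then $L_\phi(g)\le L_\phi(g')+c\|\phi\|$.
\item $L_\phi$ is a normal gauge.
\end{enumerate}
\end{Proposition}
\begin{proof}
1. The inclusion $\sum\OO(Y_i)\subseteq\D(\sum\widehat Y_i)$ gives $\ge$, and Theorem B gives $\le$.

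2. If $X\in\D(g)$, then $(X-c)_+\in\D(g')$ by Lemma~\ref{L:cut}.

3. Let $g_\lambda\uparrow g$ on $\K(\A)$. The bounded convex set $\W=\bigcup\D(g_\lambda)$ has support function $h(\psi)=\lim_\lambda L_\psi(g_\lambda)$, which is centrally additive by 1. Let $X\in\D(g)$, let $\psi$ be a factor state and let $\epsilon>0$. By Corollary~\ref{C:factor} and 1,
\[
\psi(X)-\epsilon\le\sum b_jg(\kappa_j)=\lim_\lambda\sum b_jg_\lambda(\kappa_j)\le h(\psi).
\]
Lemma~\ref{L:test} gives $\phi(X)\le h(\phi)$. Thus $L_\phi(g)=\lim_\lambda L_\phi(g_\lambda)$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Each integral in the statement is a continuous unitarily invariant semi-norm, so the condition is sufficient.

Conversely, let $\alpha$ be a unitarily invariant semi-norm and $\phi\in\PP(\alpha)$. By Proposition~\ref{P:L}, $g-g'\mapsto L_\phi(g)-L_\phi(g')$ is a well-defined linear functional on the subspace $\C(\A)-\C(\A)$ of $C(\Omega(\A),\mathbb R)$. It is dominated by the sublinear functional $f\mapsto\|\phi\|\,\|f_+\|_\infty$. A Hahn--Banach extension with the same bound is positive. So it is given by a positive Radon measure $\nu_\phi$ of mass at most $\|\phi\|$, and
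\begin{equation}\label{E:nu}
\phi^\natural(|T|)=\int\kappa(T)\,d\nu_\phi(\kappa),\qquad T\in\A .
\end{equation}
By Lemma~\ref{L:dual} we can take $\F'=\{\nu_\phi:\phi\in\PP(\alpha)\}$. If $\alpha\in\NN(\A)$, then $\|\phi\|\le1$.

Now let $\A$ be separable, and let $(V_n)$ be dense in $\A_1$. Let $\pi$ be the GNS representation of $\phi\in\PP(\alpha)$, and $\Tr$ a faithful normal semi-finite trace on the semi-finite summand of $\pi(\A)''$. Approximating $\phi$ in norm from below does not affect the suprema in Lemma~\ref{L:dual}. So we may assume that the density of $\phi$ on this summand is a chain sum $\sum c_jP_j$ with $\Tr P_j<\infty$.

Take the central decomposition $\pi=\int^\oplus\pi_\xi\,dm(\xi)$ over a standard measure space, with the corresponding disintegrations $\phi_\xi$, $\Tr_\xi$ and $P_j(\xi)$ (see~\cite[8.4]{Di1} and~\cite[Part II]{Di2}). Central additivity gives
\[
\int\max_{n\le N}\phi_\xi(V_n^*YV_n)\,dm(\xi)\le\phi^\natural(Y),\qquad Y\in\A_+.
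\]
Letting $N\to\infty$, we obtain $\phi^\natural(Y)=\int\phi_\xi^\natural(Y)\,dm(\xi)$, the other inequality being obvious.

By Lemma~\ref{L:factor}, on the semi-finite part we have $\phi_\xi^\natural=\sum c_jt_j(\xi)\kappa_{\pi_\xi,t_j(\xi)}$, where $t_j(\xi)=\Tr_\xi P_j(\xi)$ and zero terms are omitted. On the type III part almost every fibre is of type III~\cite[14.1]{KR}, so $\phi_\xi^\natural=\|\phi_\xi\|\,\|\pi_\xi(\cdot)\|$. Here $\|\pi_\xi(\cdot)\|\in\K(\A)$, because $\ker\pi_\xi$ is prime and prime ideals of a separable $C^*$-algebra are primitive~\cite[4.3.6]{Ped}.

These finitely many maps from the $\xi$-space into the compact metrizable space $\Omega(\A)$ are measurable, since Lemma~\ref{L:factor} expresses their values at $Y$ through suprema over the sequence $(V_n)$. Push the measures $c_jt_j(\xi)\,dm$ and $\|\phi_\xi\|\,dm$ forward by these maps, and add the results. The sum has mass $\|\phi\|$ and satisfies~\eqref{E:nu}. By Lusin's theorem it is concentrated on a $\sigma$-compact subset of $\K(\A)$.
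\end{proof}

\begin{Example}
Let $\A$ be simple, unital and infinite dimensional. If $\pi(\A)''$ is an infinite semi-finite factor, then $\pi(\A)$ meets the closed ideal generated by the finite projections only in $0$, so $\kappa_{\pi,t}=\|\cdot\|$. Thus $\K(\A)$ consists of the operator norm and the Ky Fan $t$-th norms, $0<t\le1$, of the extreme tracial states.

Suppose that $\A$ has a unique tracial state, and put $\nm{\cdot}_{(0)}=\|\cdot\|$. Then $t\mapsto\nm{T}_{(t)}$ is continuous and nonincreasing on $[0,1]$. Rounding $t$ up to a positive multiple of $1/n$ in Theorem A, we see that every unitarily invariant norm on $\A$ is a supremum of norms~\eqref{E:scalar}. Besides type ${\rm II}_1$ factors, this covers UHF algebras, irrational rotation algebras and $C_r^*(\mathbb F_2)$.
\end{Example}

\section{Proof of Theorem C}

The difficulty is that a sum $\widehat Y_1+\widehat Y_2$ need not be of the form $\widehat Y$. In a von Neumann algebra it nearly is. A similar use of the comparison theorem appears in~\cite[section 3]{NRS}.

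\begin{Lemma}\label{L:align}
Let $\N$ be a von Neumann algebra, $g\in\C(\N)$ and $\epsilon>0$. There is $Y\in\N_+$ with $g-\epsilon\le\widehat Y\le g$.
\end{Lemma}
\begin{proof}
Write $g=\sum\widehat Y_i$ with $Y_i\ge0$, and approximate each $Y_i$ in norm from below by a chain sum. By~\eqref{E:chain} we may then assume that $g=\sum c_j\widehat E_j$ for finitely many projections $E_j$ and numbers $c_j\ge0$.

By the comparison theorem, there is a finite central partition of unity $(Z_l)$ such that, for each $l$, the projections $Z_lE_j$ are pairwise comparable in the sense of Murray and von Neumann. Starting with the largest, choose projections $F_{jl}\sim Z_lE_j$ which are totally ordered for each fixed $l$. Then $F_j=\sum_lF_{jl}$ is equivalent to $E_j$, so $\widehat F_j=\widehat E_j$.

A factor representation of $\N$, normal or not, sends all the $Z_l$ but one to $0$. So it sends $Y=\sum c_jF_j$ to a chain sum, and $\widehat Y=g$ by~\eqref{E:chain}.
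\end{proof}

\begin{Lemma}\label{L:simult}
Let $g\in\C(\A)$, $X_1,\dots,X_k\in\D(g)$, $\alpha_1,\dots,\alpha_k\in\NN(\A)$ and $\delta>0$. There is $S\in\D(g)$ such that $\alpha_j(S)>\alpha_j(X_j)-4\delta$ for all $j$.
\end{Lemma}
\begin{proof}
Write $g=\sum\widehat Y_i$ with $Y_i\in\A_+$, and choose $\phi_j\in\PP(\alpha_j)$ with $\phi_j(X_j)>\alpha_j(X_j)-\delta$. Let $\N=\A^{**}$. By Lemma~\ref{L:align} there is $Y\in\N_+$ with
\[
\sum\kappa(Y_i)-\delta\le\kappa(Y)\le\sum\kappa(Y_i),\qquad\kappa\in\K(\N).
\]
By Theorem B for the $C^*$-algebra $\N$, we have $Y\le W+\delta$ for some finite sum
\[
W=\sum_i\sum_l\lambda_{il}V_{il}^*Y_iV_{il},\qquad V_{il}\in\N_1,\quad\lambda_{il}\ge0,\quad\sum_l\lambda_{il}=1.
\]
Each $\kappa\in\K(\N)$ restricts to a unitarily invariant semi-norm on $\A$. So Theorem B for $\A$ gives $\kappa(X_j)\le\sum\kappa(Y_i)\le\kappa(W)+2\delta$. By Proposition~\ref{P:L} for $\N$, there are $U_j\in\N_1$ such that
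\[
\phi_j(U_j^*WU_j)>\phi_j(X_j)-3\delta,\qquad 1\le j\le k.
\]
The $\phi_j$ are normal on $\N$. By Kaplansky's theorem we can therefore replace all the $V_{il}$ and $U_j$ by elements of $\A_1$ and keep these strict inequalities. Then $W$ is replaced by some $S\in\sum\OO(Y_i)\subseteq\D(g)$, and $\alpha_j(S)\ge\phi_j(U_j^*SU_j)$.
\end{proof}

\begin{Proposition}\label{P:directed}
For $g\in\C(\A)$, the set
\[
\Delta(g)=\co\{\widehat{(X-\epsilon)_+}:X\in\D(g),\ \epsilon>0\}
\]
is upward directed, and its pointwise supremum on $\K(\A)$ is $g$.
\end{Proposition}
\begin{proof}
Let $X_1,\dots,X_k\in\D(g)$, $\epsilon>0$ and $G=\co\{\widehat S:S\in\D(g)\}$. We claim that some $h\in G$ satisfies $\widehat X_j\le h+\epsilon$ for all $j$.

Otherwise the convex set of tuples $(h+\epsilon-\widehat X_j)_{j\le k}$, $h\in G$, misses the open cone of strictly positive elements of $C(\Omega(\A),\mathbb R)^k$. Separation gives positive measures $\nu_1,\dots,\nu_k$, whose masses add up to $1$, such that $\sum_j\int(h+\epsilon-\widehat X_j)\,d\nu_j\le0$ for all $h\in G$. With $\alpha_j=\int\kappa\,d\nu_j(\kappa)$ this yields
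\[
\sum_j\alpha_j(S)+\epsilon\le\sum_j\alpha_j(X_j)\qquad\text{for all }S\in\D(g),
\]
contrary to Lemma~\ref{L:simult}. The claim follows.

Write $h$ as a convex combination $\sum\lambda_l\widehat S_l$ with $S_l\in\D(g)$, and put $h'=\sum\lambda_l\widehat{(S_l-\epsilon)_+}\in\Delta(g)$. Then $\widehat X_j\le h'+2\epsilon$, so $\widehat{(X_j-2\epsilon)_+}\le h'$ by Lemma~\ref{L:cut}. Thus any finitely many generators of $\Delta(g)$, and hence all their convex combinations, have a common upper bound in $\Delta(g)$.

Finally, let $\kappa=\kappa_{\pi,t}$, let $P$ be a projection of trace $t$, and put $\phi=\Tr(P\pi(\cdot))/t$. By Lemma~\ref{L:factor}, $\phi\le\phi^\natural=\kappa$ on $\A_+$. By Proposition~\ref{P:L},
\[
g(\kappa)=L_\phi(g)\le\sup_{X\in\D(g)}\kappa(X)=\sup_{h\in\Delta(g)}h(\kappa)\le g(\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
Given $\alpha$, let $\Phi_\alpha(g)=\sup\{\alpha(T):\widehat T\le g\}$. By Lemma~\ref{L:dual}, $\Phi_\alpha=\sup_{\phi\in\PP(\alpha)}L_\phi$. This is a normal gauge by Proposition~\ref{P:L}, and $\Phi_\alpha(\widehat T)=\alpha(T)$ by Theorem B.

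Conversely, let $\Phi$ be a normal gauge and $\alpha(T)=\Phi(\widehat T)$. Since $\widehat{S+T}\le\widehat S+\widehat T$, $\alpha$ is a semi-norm, and it is invariant under multiplication by unitaries. If $\|S-T\|\le\epsilon$, then $\alpha((|T|-\epsilon)_+)\le\alpha(S)$ by Lemma~\ref{L:cut}. By normality, the left side increases to $\alpha(T)$ as $\epsilon\downarrow0$. So $\alpha$ is lower semicontinuous. Proposition~\ref{P:directed} and the convexity of $\Phi$ give
\[
\Phi(g)=\sup_{h\in\Delta(g)}\Phi(h)\le\Phi_\alpha(g)\le\Phi(g).
\]
Hence the two maps are inverse to each other.

Let $\A$ be a von Neumann algebra and $\Phi$ any finite-valued gauge. Then $\alpha(T)=\Phi(\widehat T)$ is a continuous unitarily invariant semi-norm. Lemma~\ref{L:align} gives $\Phi(g)\le\Phi_\alpha(g)+\epsilon\Phi(\widehat1)$ for every $\epsilon>0$. So $\Phi=\Phi_\alpha$, which is normal.
\end{proof}

\begin{Example}\label{E:normal}
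Let $\A=\{T\in C([0,1],M_2(\cc)):T(0)\text{ is diagonal}\}$. The semi-norms $\kappa_\xi(T)=\|T(\xi)\|$, $\xi>0$, and $\kappa^i(T)=|T(0)_{ii}|$, $i=1,2$, belong to $\K(\A)$. The gauges
\[
\Phi(g)=\lim_{\xi\to0}g(\kappa_\xi),\qquad\Phi'(g)=\max_ig(\kappa^i)
\]
both induce the semi-norm $\|T(0)\|$. At $\widehat E_{11}+\widehat E_{22}$ they take the values $2$ and $1$. So Theorem C fails without normality.
\end{Example}

\section{Proof of Theorem D}

\begin{Lemma}\label{L:peak}
Let $\kappa\in\K(\A)$, $X_1,\dots,X_m\in\A_+$ and $\epsilon>0$. There is $R\in\A_1$ such that $\kappa(R)>1-\epsilon$ and
\[
\kappa(X_i)\beta(R)\le\beta(X_i)\qquad\text{for all $i$ and all }\beta\in\NN(\A).
\]
\end{Lemma}
\begin{proof}
We may assume that $m\ge1$ and that $\kappa(X_i)>0$ for all $i$. Write $\kappa=\kappa_{\pi,t}$, and let $P\in\N=\pi(\A)''$ be a projection of trace $t$. The strong closure of $\pi(\OO(X_i))$ is convex. By Kaplansky's theorem it contains $V^*\pi(X_i)V$ for all $V\in\N_1$. By Dixmier's theorem in the finite factor $P\N P$, it contains $t^{-1}\Tr(PV^*\pi(X_i)V)P$. By Lemma~\ref{L:factor}, it therefore contains $\kappa(X_i)P$.

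Choose nets $W_i^\lambda\in\OO(X_i)$, with a common index set, such that $\pi(W_i^\lambda)\to\kappa(X_i)P$ strongly. Put
\[
R_i^\lambda=\min(1,W_i^\lambda/\kappa(X_i)),\qquad R^\lambda=R_1^\lambda\cdots R_m^\lambda .
\]
The nets are bounded, so $\pi(R^\lambda)\to P$ strongly. By~\eqref{E:PT}, $\kappa(R^\lambda)\to1$. By Lemma~\ref{L:basic},
\[
\kappa(X_i)\beta(R^\lambda)\le\kappa(X_i)\beta(R_i^\lambda)\le\beta(W_i^\lambda)\le\beta(X_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem D]
Theorem A gives $2\Rightarrow1$. For the converse, suppose that $\kappa\in\K(\A)$ is a supremum of integrals over $\Sigma$ as in 1. We show that $\kappa\in\Sigma$.

Let $X_1,\dots,X_m$ be positive contractions, let $0<\epsilon<1$, and take $R$ from Lemma~\ref{L:peak}. There is a measure $\nu$ on $\Sigma$ of mass at most $1$ such that $\int\beta\,d\nu\le\kappa$ and $\int\beta(R)\,d\nu>1-\epsilon$. In the identity
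\[
\beta(X_i)-\kappa(X_i)=\big[\beta(X_i)-\kappa(X_i)\beta(R)\big]-\kappa(X_i)\big[1-\beta(R)\big]
\]
both brackets are nonnegative and have integral at most $\epsilon$. Since $\nu(\Sigma)>1-\epsilon$, some $\beta\in\Sigma$ satisfies
\[
\sum_i|\beta(X_i)-\kappa(X_i)|\le\frac{2m\epsilon}{1-\epsilon}.
\]
As $\Sigma$ is closed, $\kappa\in\Sigma$. This proves $1\Rightarrow2$.

If $\kappa$ is a proper convex combination of $\beta_1,\beta_2\in\NN(\A)$, apply the same argument to $\Sigma=\{\beta_1,\beta_2\}$. Then one of the $\beta_i$ equals $\kappa$, and hence both do.
\end{proof}

\section{Proof of Theorem E and Theorem F}

Let $\omega$ be a character of $\Z$. By~\eqref{E:min}, $\omega(\mathbf k_t(T))$ is the Ky Fan $t$-th norm of $T$ in the GNS representation of the tracial state $\omega\circ\ctr$. So each $\nm{\cdot}_C$ is a unitarily invariant semi-norm, and for chain sums~\eqref{E:chain} gives
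\begin{equation}\label{E:central}
t\,\mathbf k_t\Big(\sum b_lE_l\Big)=\sum b_l\min(t,\ctr E_l).
\end{equation}

\begin{proof}[Proof of Theorem E]
$1\Rightarrow3$ follows from $\mathbf k_t(Z_nT)=Z_n\mathbf k_t(T)$.

$3\Rightarrow2$. By convexity and the Krein--\v Smulian theorem, it suffices to show that $\alpha(T)\le1$ when $T$ is the $\|\cdot\|_2$-limit of a bounded sequence $(T_n)$ with $\alpha(T_n)\le1$. Multiplying by a unitary, we may assume $T\ge0$. Choose $S=\sum a_jE_j$, with $(E_j)$ a finite partition of unity into projections, such that $\alpha(S-T)\le\epsilon$. Then $S_n=T_n+S-T$ tends to $S$ in $\|\cdot\|_2$, and $\alpha(S_n)\le1+\epsilon$.

Let $\Psi$ be the trace-preserving conditional expectation onto $\sum\Z E_j$. It is the map $X\mapsto\sum E_jXE_j$, which is an average of inner automorphisms, followed by the center-valued trace of $\sum E_j\M E_j$. By Dixmier's theorem, $\alpha\circ\Psi\le\alpha$. Write $\Psi(S_n)-S=\sum_jD_{nj}E_j$, with $D_{nj}\in\Z$ supported on the central carrier of $E_j$. Then $\tau(|D_{nj}|^2\ctr E_j)\to0$, so $D_{nj}\to0$ in measure.

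After passing to a subsequence, Egorov's theorem gives central projections $Z_k\uparrow1$ with $\lim_n\|Z_k(\Psi(S_n)-S)\|=0$ for every $k$. Hence $\alpha(Z_kS)\le1+\epsilon$. By 3, $\alpha(T)\le1+2\epsilon$.

$2\Rightarrow1$. Let $T\ge0$ and $\epsilon>0$. By the bipolar theorem there is $H\in L^1(\M,\tau)$ with $|\tau(H\,\cdot)|\le\alpha$ and $|\tau(HT)|>\alpha(T)-\epsilon$. The functionals with densities $|H|$ and $|H^*|$ lie in $\PP(\alpha)$, and $|\tau(HT)|^2\le\tau(|H|T)\tau(|H^*|T)$. So we may take $H\ge0$. Approximating from below, we may assume that $H=\sum c_jP_j$ is a chain sum, with $\phi=\tau(H\,\cdot)\in\PP(\alpha)$ and $\phi(T)>\alpha(T)-\epsilon$.

The function $B(X,Y)=\sup_{V\in\M_1}\tau(XV^*YV)$ on $\M_+\times\M_+$ is symmetric. By Proposition~\ref{P:L} and~\eqref{E:chain}, it is additive over chain sums in each variable. For projections, the comparison theorem gives $B(P,E)=\tau(\min(\ctr P,\ctr E))$. So, for a chain sum $Y=\sum b_lE_l$,
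\[
\phi^\natural(Y)=\sum_{j,l}c_jb_l\,\tau(\min(\ctr P_j,\ctr E_l)).
\]
Fix $n$. Put $D_j=\lfloor n\ctr P_j\rfloor/n$ and $C_k=\frac kn\sum_jc_j\chi_{\{k/n\}}(D_j)$ for $1\le k\le n$. By~\eqref{E:central}, $\nm{Y}_C$ is the same double sum with $D_j$ in place of $\ctr P_j$. Thus
\[
0\le\phi^\natural(Y)-\nm{Y}_C\le\|H\|\,\|Y\|/n,
\]
and by continuity this holds for all $Y\ge0$. Therefore $\nm{\cdot}_C\le\alpha$, and $\nm{T}_C>\alpha(T)-\epsilon$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem F]
$1\Rightarrow2$ is Theorem A of~\cite{FHNS}, and $2\Rightarrow3$ is clear. Suppose that 1 fails. We construct a tracial gauge norm that violates 3.

The algebra $\M$ has minimal projections. Let $a$ be the largest of their traces, and $P$ the supremum of the minimal projections of trace $a$. Then $P$ is central, $P\M$ is finite dimensional, and the projections in $P\M$ have traces in $a\mathbb Z$. Since 1 fails, $P\ne1$. Minimal projections under $1-P$ have trace less than $a$, so we can write $1-P=Q_1+\cdots+Q_n$ with projections satisfying $0<\tau(Q_j)<a$. Put
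\[
H=P+\sum_{j=1}^njQ_j,\qquad b=\|H\|_2,\qquad\eta=a-\max_j\tau(Q_j),
\]
and fix $0<\delta<\eta/(18b)$. Define the unitarily invariant norms
\[
\alpha_0(T)=b\|T\|_2,\qquad\alpha_1(T)=\int_0^1\mu_s(H)\mu_s(T)\,ds+\delta\tau(P|T|),
\]
and let $\alpha=\max(\alpha_0,\alpha_1)$.

We claim that $\alpha$ is tracial. Suppose $T\ge0$ and $\alpha_1(T)>\alpha_0(T)$, and scale $T$ so that $\|T\|_2=b$. Then
\[
\int_0^1(\mu_s(T)-\mu_s(H))^2\,ds<2\delta\tau(PT)\le2\delta b .
\]
By Chebyshev's inequality,
\begin{equation}\label{E:near}
|\mu_s(T)-\mu_s(H)|<1/3\quad\text{outside a set of measure less than }\eta .
\end{equation}
Let $I=(2/3,4/3)$. By~\eqref{E:near}, $\tau(\chi_{\{\lambda\}}(T))<a$ for $\lambda\notin I$. Since $P\M$ is finite dimensional, this forces $P\le\chi_I(T)$. Again by~\eqref{E:near},
\[
\tau(\chi_I(T))<\tau(P+Q_1)+\eta\le\tau(P)+a .
\]
Hence $\tau((1-P)\chi_{\{\lambda\}}(T))<a$ for every $\lambda$. As $\tau(P\chi_{\{\lambda\}}(T))\in a\mathbb Z$, we get
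\[
\tau(PT)=\sum_\lambda\lambda a\left\lfloor\tau(\chi_{\{\lambda\}}(T))/a\right\rfloor .
\]
This formula was derived from~\eqref{E:near} alone. So it also holds for every $S\ge0$ with the same $s$-numbers as $T$, and therefore $\alpha_1(S)=\alpha_1(T)$. Thus, for two positive operators with the same $s$-numbers, either $\alpha_1$ takes the same value at both, or $\alpha=\alpha_0$ at both. The claim follows.

Now let $T_\epsilon=H+\epsilon\big(Q_1/\tau(Q_1)-P/\tau(P)\big)$ with $\epsilon>0$ small. The functions $\mu_s(T_\epsilon)$ and $\mu_s(H)$ differ only on the final interval of length $\tau(P+Q_1)$. There $\mu_s(H)=1$, while $\mu_s(T_\epsilon)$ is nonincreasing with mean $1$. Hence $\nm{H}_{(t)}\le\nm{T_\epsilon}_{(t)}$ for all $t$, and $\alpha_1(T_\epsilon)=\alpha_1(H)-\delta\epsilon$. Since $\alpha_0(H)<\alpha_1(H)$, we have $\alpha(T_\epsilon)<\alpha(H)$ for small $\epsilon$. So 3 fails.
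\end{proof}

\begin{thebibliography}{99}
\bibitem{AU} P. M. Alberti and A. Uhlmann, \emph{Stochasticity and Partial Order}, Reidel, 1982.
\bibitem{dB} L. de Branges, The Stone--Weierstrass theorem, \emph{Proc. Amer. Math. Soc.} 10 (1959), 822--824.
\bibitem{Di1} J. Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.
\bibitem{Di2} J. Dixmier, \emph{Von Neumann Algebras}, North-Holland, 1981.
\bibitem{ERS} G. A. Elliott, L. Robert and L. Santiago, The cone of lower semicontinuous traces on a $C^*$-algebra, \emph{Amer. J. Math.} 133 (2011), 969--1005.
\bibitem{FanH} H. Fan and D. Hadwin, Unitarily invariant norms on finite von Neumann algebras, \emph{Acta Sci. Math. (Szeged)} 89 (2023).
\bibitem{Fan} K. Fan, Maximum properties and inequalities for the eigenvalues of completely continuous operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} 37 (1951), 760--766.
\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.
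\bibitem{FH} J. Fang and D. Hadwin, Unitarily invariant norms related to semi-finite factors, \emph{Studia Math.} 229 (2015), 13--44.
\bibitem{FHNS} J. Fang, D. Hadwin, E. Nordgren and J. Shen, Tracial gauge norms on finite von Neumann algebras satisfying the weak Dixmier property, \emph{J. Funct. Anal.} 255 (2008), 142--183; arXiv:0707.4239.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.
\bibitem{KP} R. V. Kadison and G. K. Pedersen, Means and convex combinations of unitary operators, \emph{Math. Scand.} 57 (1985), 249--266.
\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, I, II, Academic Press, 1983, 1986.
\bibitem{KS} N. J. Kalton and F. A. Sukochev, Symmetric norms and spaces of operators, \emph{J. Reine Angew. Math.} 621 (2008), 81--121.
\bibitem{vN} J. von Neumann, Some matrix-inequalities and metrization of matric-space, \emph{Tomsk Univ. Rev.} 1 (1937), 286--300.
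\bibitem{NRS} P. W. Ng, L. Robert and P. Skoufranis, Majorization in $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} 370 (2018); arXiv:1608.04350.
\bibitem{Ped} G. K. Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.
\end{thebibliography}
\end{document}
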